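\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1.}}

\begin{document}

\begin{center}
\Large\bf Birationally rigid smooth\\ iterated Fano double covers
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pukhlikov proved that a generic iterated Fano double cover of index 1 is birationally superrigid, and conjectured that every smooth one is. We prove the conjecture for all but finitely many of his families, in particular for all those of dimension at least 36. If one of the branch divisors has degree at least 6, we prove it in every dimension and with no bound on the number of equations.
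\end{abstract}

{\small\noindent CONTENTS\\
0. Introduction\\
1. Valuation ideals and differential forms\\
2. Pencils on varieties of higher index\\
3. Branch divisors of degree at least six\\
4. Quartic branch divisors\\
References}

\section*{Introduction}

\subsection{Birationally superrigid varieties}

The ground field is $\C$. Let $V$ be a smooth Fano variety with $\Pic V=\mathbb ZK_V$. A {\it maximal singularity} of a mobile linear system $\Sigma\subset|-nK_V|$ is an exceptional prime divisor $E$ over $V$ that satisfies the Noether--Fano inequality
$$
\ord_E\Sigma>n\cdot a(E),
$$
where $a(E)$ is the discrepancy. If no mobile system has a maximal singularity, then $V$ is {\it birationally superrigid} [P3, Proposition 1.2]. Such a variety is not rational, has no non-trivial rational fibration into uniruled varieties, and satisfies $\mathop{\rm Bir}V=\mathop{\rm Aut}V$.

\subsection{Earlier results and the conjecture}

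Superrigidity of {\it generic} double hypersurfaces and iterated double covers of index 1 was proved in [P2,P3]. These proofs use hypertangent divisors, and so need regularity conditions at every point. Pukhlikov conjectured in [P3, Sec.~0.3] that smoothness alone is enough.

For {\it arbitrary smooth} varieties of index 1, superrigidity is known for hypersurfaces [IM,dF] and for complete intersections whose dimension is at least ten times their codimension [Z1]. Among double covers it is known for double spaces and double quadrics of dimension at least 4 [P1], and for double cubics and double quartics of dimension at least 7 [Ch]. The result closest to ours is due to Zhuang [Z2, Theorem 1.2]. It implies the conjecture when the number of equations is fixed and the dimension is sufficiently large. In the families of [P3], however, the number of equations can be about three quarters of the dimension.

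\subsection{Smooth iterated Fano double covers}

Let $f_1,\dots,f_k,g_1,\dots,g_m$ be forms in $x_0,\dots,x_{M+k}$ of degrees $d_1,\dots,d_k$, $2l_1,\dots,2l_m$, where $M\ge4$, $k\ge0$, $m\ge1$, $d_i\ge2$, $l_i\ge2$ and
$$
\sum d_i+\sum l_i=M+k.
$$
An {\it iterated Fano double cover} is an $M$-dimensional complete intersection
$$
V=\{f_1=\dots=f_k=0,\ y_1^2=g_1,\ \dots,\ y_m^2=g_m\}\subset\PP(1^{M+k+1},l_1,\dots,l_m).
$$
In [P3] it is also assumed that $2k\le M-1$. We do not make this assumption.

\st{Theorem 1} {\it Every smooth iterated Fano double cover $V$ is birationally superrigid in each of the following cases:

{\rm (i)} $l_i\ge3$ for some $i$;

{\rm (ii)} $M\ge k+m+10$, and either $m\ge2$ or $d_i\ge4$ for some $i$;

{\rm (iii)} $M\ge k+m+15$.}

\st{Corollary} {\it If $2k\le M-1$ and $M\ge36$, then every smooth $V$ is birationally superrigid.}
\medskip

Indeed, $M\ge k+2m$, so $M-k-m\ge(M-k)/2\ge(M+1)/4>9$. Hence (ii) applies if $m\ge2$. If $m=1$, then $M-k-1\ge(M-1)/2>15$ and (iii) applies.

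The conjecture is not proved here in full. The finitely many families of [P3] that Theorem 1 does not cover have $l_1=\dots=l_m=2$ and $M\le35$.

Case (i) follows from a more general statement, applied to the quotient of $V$ by $y_i\mapsto-y_i$. Our conventions on weighted complete intersections are given in Sec.~1.1.

\st{Theorem 2} {\it Let $X$ be a smooth weighted complete intersection of dimension at least $3$ and of any codimension, with $-K_X=(l+1)H$ and $l\ge3$. Then the double cover of $X$ branched over any smooth divisor in $|2lH|$ is birationally superrigid.}
\medskip

Theorem 2 is false for $l=2$, because the three-dimensional double quadric is not superrigid [I].

\subsection{The structure of the paper}

We push a mobile system down from $V$ to the base $X$ of one double cover. This doubles its degree, but $X$ has index at least 3.

In Section 1 we show that on such a variety the ideals of a sufficiently singular valuation have no cohomology in low degrees. This allows us to differentiate functions on $X$ as if they were polynomials, whatever the codimension. In Section 2 we deduce bounds for the log canonical thresholds of pencils on $X$. Section 3 proves Theorem 2. In Section 4 we treat the case of index 3, where the bound for pencils is weaker, by moving the maximal singularity along a line.

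\subsection{Historical remarks}

Log canonical thresholds of mobile systems were used to prove rigidity in [dFEM,dF,Z1]. There they are estimated by means of multiplicity bounds, which weaken as the codimension grows. The degeneration along a valuation of small log discrepancy is a standard tool in K-stability, see [BLX]. Differentiating an extremal element is an old device; Bhatt and Singh [BS] use it for $F$-pure thresholds. Hwang [H] used minimal rational curves to bound log canonical thresholds. The equations for lines in Sec.~4.2 come from [P3].

\section{Valuation ideals and differential forms}

\subsection{Notation and standard facts}

A {\it weighted complete intersection} is a variety $X=\mathop{\rm Proj}R$, where $R$ is the quotient of a polynomial ring in variables $x_i$ of positive weights by a homogeneous regular sequence. Let $C=\Spec R$ be the cone and $o$ its vertex. We always assume that $\C^*$ acts freely on $C\setminus\{o\}$, as it does for iterated double covers. We also assume that $X$ is smooth of dimension $M\ge3$, or has isolated singularities and dimension $M\ge4$. The singular case is needed only in Sec.~2.3.

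Let $U$ be the smooth locus of $C\setminus\{o\}$. Its complement $Z\subset C$ has codimension at least 4, so $R$ is factorial [G, XI.3.14]. Thus $\Pic X=\mathbb ZH$, where $H=\OO_X(1)$. We have $K_X=-rH$, where the {\it index} $r$ is the sum of the weights minus the sum of the degrees. There is a nowhere vanishing top form $\omega$ of weight $r$ on $U$.

A {\it valuation} of a variety means a non-negative rational multiple of $\ord_E$, where $E$ is a prime divisor over it. We write $A(v)$ for the log discrepancy, extended by homogeneity, and set $A_\Delta(v)=A(v)-v(\Delta)$. Locally $C\setminus\{o\}$ is $X\times\C^*$. So divisors and valuations on $X$ define divisors and valuations on $C$, with the same log discrepancies. We denote them by the same letters.

We use two standard facts. First, a top form $d\log h_0\wedge\dots\wedge d\log h_M$ has at most a simple pole along any divisor. Suppose that the centre of $v$ meets $U$, and take all but one or two of the $h_i$ to be local coordinates. We get
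\begin{equation}\label{diff}
v(dh)\ge v(h)-A(v),\qquad v(dh_1\wedge dh_2)\ge v(h_1)+v(h_2)-A(v),
\end{equation}
where the value of a form is the least value of its coefficients. If $v=\ord_E$ and $E$ is exceptional, two of the coordinates may be chosen to vanish on the centre. Then
\begin{equation}\label{diff2}
v(dh)\ge v(h)-a(E),\qquad a(E)=A(v)-1.
\end{equation}

Second, let $w$ be a valuation of $Y\times\mathbb A^1$, let $w'$ be its restriction to $Y$, and let $u$ be the coordinate on $\mathbb A^1$. Then
\begin{equation}\label{prod}
A(w)\ge A(w')+w(u).
\end{equation}
To see this, pass to a smooth model of $Y$ on which $w'$ is given by a divisor, and use that a normal crossing pair is log canonical.

Let $(X,\Delta)$ be log canonical, with $\Delta\sim_{\mathbb Q}cH$ and $c<r$. On the total space of $\OO_X(-H)$, the form $\omega$ and the cone over $\Delta$ have orders $r-1$ and $c$ along the zero section. Hence (\ref{prod}) gives
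\begin{equation}\label{vertex}
A_\Delta(G)\ge r-c\quad\mbox{for every prime divisor $G$ over $C$ with centre $o$.}
\end{equation}

\subsection{The vanishing theorem}

For a valuation $v=\ord_E$ of $X$ set
$$
\fa_j=\{h\in R\mid v(h)\ge j\},\qquad \mathcal R=\bigoplus_{j\in\mathbb Z}\fa_ju^{-j},\qquad T=\Spec\mathcal R.
$$
The ring $\mathcal R$ is normal, and the divisor $T_0=\{u=0\}=\Spec\bigoplus\fa_j/\fa_{j+1}$ is integral. Its complement is $C\times\C^*$. Let $\Lambda\subset T$ be the preimage of $Z$.

\st{Proposition 1.1} {\it Let $\delta\in\{2,3\}$. Let $\Delta$ be an effective $\mathbb Q$-divisor on $X$ such that $(C,\Delta)$ is log canonical and $A_\Delta(v)<1$. Assume that
$$
A_\Delta(G)>\delta-1+A_\Delta(v)
$$
for every prime divisor $G$ over $C$ with centre in $Z$. Then $\mathcal R$ is finitely generated, $\mathop{\rm codim}\nolimits_T\Lambda>\delta$, and
$$
H^i(U,\fa_j)=0\quad\mbox{for }0<i<\delta\mbox{ and all }j.
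$$}

\noindent{\bf Proof.} By the assumptions, $C$ is klt and the centre of $v$ meets $U$. If $E$ is a divisor on $X$, finite generation is clear. Otherwise, since $A_\Delta(v)<1$, there is a projective birational morphism from a $\mathbb Q$-factorial variety onto $C$ whose only exceptional divisor is that of $v$ [BCHM, Corollary 1.4.3]. As $C$ is factorial, this divisor is relatively anti-ample. So $\mathcal R$ is finitely generated.

Over $C\times\mathbb A^1$, the divisor $T_0$ is given by the valuation $\sum h_iu^i\mapsto\min(v(h_i)+i)$, of log discrepancy $A(v)+1$. So the divisor of $\omega\wedge du$ on $T$ is $A(v)T_0$, and $K_T$ is Cartier.

Let $w$ be the valuation of a prime divisor over $T$, and $w'$ its restriction to $C$. Since $hu^{-v(h)}$ is regular on $T$ for $h\in R$, we have $w'(\Delta)\ge v(\Delta)w(u)$. By (\ref{prod}), the log discrepancy of $w$ over $T$ satisfies
\begin{equation}\label{AT}
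A_T(w)\ge A(w')+(1-A(v))w(u)\ge A_\Delta(w')+(1-A_\Delta(v))w(u).
\end{equation}
This is positive if $w(u)>0$, and $T\setminus T_0$ is klt. Thus $T$ is klt, and so Cohen--Macaulay [KM, Theorem 5.22].

Suppose that a component of $\Lambda$ has codimension at most $\delta$. It lies in $T_0$, because $Z$ has codimension at least 4. At a point of codimension at most 3, the minimal log discrepancy does not exceed the codimension [A]. So this component is the centre of some $w$ with $A_T(w)\le\delta$. Here $w(u)\ge1$, and $w'$ is a positive integer multiple of $\ord_G$ for some $G$ with centre in $Z$. Now (\ref{AT}) gives $A_T(w)>\delta$, a contradiction.

The local cohomology $H^i_\Lambda(\OO_T)$ therefore vanishes for $i\le\delta$. Since $T$ is affine, for $0<i<\delta$ we get
$$
\bigoplus_jH^i(U,\fa_j)=H^i(T\setminus\Lambda,\OO_T)=H^{i+1}_\Lambda(\OO_T)=0.
$$
Q.E.D.

\subsection{Lifting differential forms}

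\st{Lemma 1.1} {\it Let $\fa$ be an ideal sheaf on $U$ with $H^1(U,\fa)=0$. Then every section of $\fa\,\Omega^1_U$ can be written as $\sum c_i\,dx_i$ with $c_i\in H^0(U,\fa)\subset R$. If also $H^2(U,\fa)=0$, then every section of $\fa\,\Omega^2_U$ can be written as $\sum c_{ij}\,dx_i\wedge dx_j$ with $c_{ij}\in H^0(U,\fa)$.}

\st{Proof} Since $C$ is a complete intersection, the conormal sequence has the form $0\to N\to W\to\Omega^1_U\to0$, where $N$ and $W$ are trivial bundles and $W$ has the basis $dx_i$. It induces an exact sequence
$$
0\to S^2N\to N\otimes W\to\Lambda^2W\to\Omega^2_U\to0.
$$
Both sequences are locally split. Tensor them with $\fa$ and take cohomology. Q.E.D.
\medskip

If the ideal and the form are homogeneous, the coefficients can be taken homogeneous.

\section{Pencils on varieties of higher index}

\subsection{Index at least four}

Let $h_1,h_2\in R$ be coprime homogeneous elements of degree $e>0$. Set
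$$
c(h_1,h_2)=\inf_w\frac{e\,A(w)}{\min(w(h_1),w(h_2))},
$$
where $w$ runs over the non-trivial valuations whose centre meets the smooth locus of $X$. This is $e$ times the log canonical threshold of the ideal $(h_1,h_2)$ on that locus.

\st{Proposition 2.1} {\it If $X$ is smooth and $r\ge4$, then $c(h_1,h_2)\ge2$.}
\medskip

For any $X$ with $c=c(h_1,h_2)<2$, take two general members $S_1,S_2$ of the pencil spanned by $h_1,h_2$ and set
$$
\Delta=\frac{c}{2e}(S_1+S_2)\sim_{\mathbb Q}cH.
$$
By Bertini's theorem, $(X,\Delta)$ is log canonical on the smooth locus. There is a valuation $v=\ord_E$ with
\begin{equation}\label{place}
A_\Delta(v)=0,\qquad\min(v(h_1),v(h_2))=eA(v)/c.
\end{equation}
Proposition 2.1 follows from (\ref{vertex}) and the next lemma.

\st{Lemma 2.1} {\it If $c<2$, then $A_\Delta(G)\le2$ for some prime divisor $G$ over $C$ with centre in $Z$.}

\st{Proof} Assume the contrary. Then Proposition 1.1 applies to $v$ with $\delta=3$. Since $R$ is factorial, $\mathcal R$ is generated by $u$ and finitely many elements $b_iu^{-v(b_i)}$, where the $b_i\in R$ are homogeneous, irreducible and pairwise non-proportional. Order them so that the numbers $\sigma_i=v(b_i)/\deg b_i$ do not increase. A homogeneous $h\in R$ is a linear combination of monomials in the $b_i$ of degree $\deg h$ and of value at least $v(h)$. Therefore
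\begin{equation}\label{slope}
v(h)\le\sigma_2\deg h\quad\mbox{if $b_1$ does not divide $h$.}
\end{equation}

By (\ref{diff}) and Lemma 1.1, we have $db_1\wedge db_2=\sum c_{ij}\,dx_i\wedge dx_j$, where
$$
v(c_{ij})\ge v(b_1)+v(b_2)-A(v),\qquad\deg c_{ij}\le\deg b_1+\deg b_2-2.
$$
This form is non-zero at a general point of $\{b_1=0\}$, because $b_2$ is not constant on that divisor. So some $c_{ij}$ is not divisible by $b_1$. Applying (\ref{slope}) to it, we get $2\sigma_2\le A(v)$. But (\ref{slope}) also applies to one of $h_1,h_2$, and gives $\sigma_2\ge A(v)/c>A(v)/2$. This is a contradiction. Q.E.D.

\st{Remark} Proposition 2.1 fails for $r=3$. For a general form $\Phi$ of degree $d$, the hypersurface
$$
x_0^{d-1}x_2+x_1^{d-1}x_3+\Phi(x_2,\dots,x_{d+2})=0
$$
in $\PP^{d+2}$ is smooth of index 3. At a general point of the line $x_2=\dots=x_{d+2}=0$, the ideal $(x_2,x_3)$ has threshold $2-1/d$. This is why quartic branch divisors need a separate argument.

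\subsection{Index three: extension of functions}

Let $V$ be a smooth iterated Fano double cover with all $l_i=2$. In the rest of this section, $X$ is the variety obtained by omitting $y_m$ and the equation $y_m^2=g_m$. It is smooth of index 3. Choose one of its equations $F$ as follows:
\begin{itemize}
\item if $m\ge2$, let $F=y_1^2-g_1$;
\item if $m=1$, let $F$ be one of the $f_i$ of the greatest degree.
\end{itemize}
Set $d=\deg F$.

\st{Proposition 2.2} {\it If $d\ge3$, then $c(h_1,h_2)\ge 2d/(d+1)$ for all coprime homogeneous $h_1,h_2\in R$ of the same positive degree.}
\medskip

We may assume that $c=c(h_1,h_2)<2$. Take $v$ as in (\ref{place}), and set $A=A(v)$ and $\lambda=eA/c$. By (\ref{vertex}) and Proposition 1.1 with $\delta=2$, we have $H^1(U,\fa_j)=0$ for all $j$.

Let $R'$ be the ring defined by the equations of $X$ other than $F$, so that $R=R'/(F)$. The variety $\Spec R'$ is smooth along $U$. Let $\mathfrak c$ be the sheaf of germs $h$ of functions on $\Spec R'$, at points of $U$, such that
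$$
(\partial_1\cdots\partial_ih)|_U\in\fa_{\lambda-iA}
$$
for all $i\ge0$ and all local vector fields $\partial_1,\dots,\partial_i$. Take local coordinates $(t_0,\dots,t_M,F)$ and expand $h$ formally as $\sum h^{(i)}(t)F^i$. By (\ref{diff}), the condition says precisely that $h^{(i)}\in\fa_{\lambda-iA}$ for all $i$.

\st{Lemma 2.2} {\it The elements $h_1,h_2$ have homogeneous lifts $h_1^+,h_2^+\in R'$ that are sections of $\mathfrak c$.}

\st{Proof} The ideal $\mathfrak c$ contains $F^\lambda$. By the local description, the $F$-adic filtration of $\mathfrak c/(F^\lambda)$ has the quotients $\fa_{\lambda-iA}$, $0\le i<\lambda$. They have no first cohomology, so the map
$$
H^0(U,\mathfrak c/(F^\lambda))\to H^0(U,\fa_\lambda)
$$
is onto. The ring $R'/(F^\lambda)$ is Cohen--Macaulay of dimension at least 2, so every section on the left comes from $R'$. Since $\mathfrak c$ is $\C^*$-invariant, we may take the homogeneous component of degree $e$. Q.E.D.

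\subsection{Proof of Proposition 2.2}

Let $z$ be a new variable of weight 1, and set
$$
X^+=\mathop{\rm Proj}R'[z]/(z^d-F).
$$
This is a weighted complete intersection of index 4. It is smooth along the ample divisor $X=\{z=0\}$, so its singularities are isolated. The elements $h_1^+,h_2^+$ are coprime on $X^+$, because their restrictions to $X$ are.

\st{Lemma 2.3} {\it On $X^+$ we have $c(h_1^+,h_2^+)\ge2$.}

\st{Proof} Suppose that $c^+=c(h_1^+,h_2^+)<2$, and let $\Delta^+$ be the boundary constructed in Sec.~2.1. We claim that $A_{\Delta^+}(G)>2$ for every prime divisor $G$ over $X^+$ whose centre is a singular point $P$. Granting this, $(X^+,\Delta^+)$ is log canonical, and (\ref{prod}) and (\ref{vertex}) contradict Lemma 2.1.

Consider the linear forms in $x_0,\dots,x_{M+k}$ that vanish at $P$. They have no common zero on $X$. For $m=1$ this holds because $F(P)\ne0$. For $m\ge2$ it holds because all the $x_i$ vanish at $P$. Indeed, where $x\ne0$ and $z\ne0$, the equations other than $z^4=F$ have independent differentials and do not involve $z$, so $X^+$ is smooth there. Since $X$ is ample, these forms define a linear system $\mathcal H$ on $X^+$ with finite base locus.

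Suppose that $A_{\Delta^+}(G)\le2$. Take $\gamma$ with $2<\gamma<4-c^+$ and a small $\varepsilon>0$. The non-klt locus of the pair
$$
(X^+,(1-\varepsilon)\Delta^++\gamma\mathcal H)
$$
is finite, contains $P$ and does not meet $X$. The log canonical class of the pair is anti-ample, so this locus is connected [KM, Corollary 5.49]. Hence it is the single point $P$.

It follows that $P$ is fixed by $z\mapsto e^{2\pi i/d}z$, since this automorphism preserves the pair. But $z(P)\ne0$, and the other coordinates have weights 1 or 2, which are less than $d$. So they all vanish at $P$. This contradicts the equation $z^d=F$. Q.E.D.
\medskip

The cone over $X^+$ has local coordinates $(t_0,\dots,t_M,z)$ along $U$. Consider its valuation
$$
v^+\Bigl(\sum h^{(i)}(t)z^i\Bigr)=\min_i\bigl(v(h^{(i)})+iA/d\bigr).
$$
It has log discrepancy $A+A/d$. Since $F=z^d$, Lemma 2.2 gives $v^+(h_j^+)\ge\lambda=eA/c$ for $j=1,2$. By Lemma 2.3 we get $c(1+1/d)\ge2$. Q.E.D. for Proposition 2.2.

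\section{Branch divisors of degree at least six}

\subsection{The norm of a mobile system}

Let $X$ be smooth of index $l+1$, and let $V\to X$ be a smooth double cover $y^2=g$, where $\deg g=2l$. Then $V$ is a weighted complete intersection of index 1 with the ring $R\oplus yR$. Let $\iota$ be the involution $y\mapsto-y$.

Suppose that a mobile system $\Sigma\subset|nH|$ has a maximal singularity, with valuation $\nu$ and discrepancy $a\ge1$. Set $\rho=\nu(y)$ and let $v$ be the restriction of $\nu$ to $X$. By the Hurwitz formula,
\begin{equation}\label{hurwitz}
A(v)=a+1+\rho.
\end{equation}
Since $\{y=0\}$ is smooth, (\ref{diff2}) gives $\rho\le a$. For the equation $\varphi=p+yq$ of a member of $\Sigma$, where $p,q\in R$, set
$$
N\varphi=p^2-gq^2,\qquad\lambda=\nu(\varphi)>na,\qquad\mu=\nu(\iota\varphi).
$$
Then $\deg N\varphi=2n$ and $v(N\varphi)=\lambda+\mu$. If $\varphi_1,\varphi_2$ are general, then $\varphi_2$ vanishes on no component of the divisor of $\varphi_1\cdot\iota\varphi_1$. So $N\varphi_1$ and $N\varphi_2$ are coprime. We keep this notation in Section 4.

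\st{Lemma 3.1} {\it We have $\mu\ge n\rho$.}

\st{Proof} We may assume that $\rho>0$. At the generic point of the centre, take local coordinates consisting of $y$ and $\iota$-invariant functions. By Taylor's formula,
$$
\iota\varphi\equiv\sum_{j<n}\frac{(-2y)^j}{j!}\,\partial_y^j\varphi\pmod{y^n}.
$$
By (\ref{diff2}), the $j$-th term has value at least $j\rho+(n-j)a\ge n\rho$. Q.E.D.
\medskip

For the rest of this section assume that $l\ge3$. Let $\Delta$ be $1/n$ times a general member of the pencil spanned by $N\varphi_1,N\varphi_2$. Then $\Delta\sim_{\mathbb Q}2H$, and $(X,\Delta)$ is log canonical by Proposition 2.1. By (\ref{hurwitz}) and Lemma 3.1, we have $A_\Delta(v)<1$.

The valuation $v$ is $\ord_E$ or $2\ord_E$ for a prime divisor $E$ over $X$. In view of (\ref{vertex}), Proposition 1.1 applies to $\ord_E$ with $\delta=2$. We use its notation $\fa_j$, $\mathcal R$, $T$, $T_0$, $\Lambda$.

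\st{Lemma 3.2} {\it Every non-zero homogeneous $h\in R\oplus yR$ satisfies}
$$
\min(\nu(h),\nu(\iota h))\le a\deg h.
$$

\noindent{\bf Proof.} Let $\mathfrak b_j$ be the ideal of elements for which the left-hand side is at least $j$. It is $\iota$-invariant, and has the form $\fa_{j'}\oplus y\fa_{j''}$ for some $j',j''$. So it has no first cohomology on the punctured cone over $V$.

Let $h\in\mathfrak b_j$ have positive degree. By (\ref{diff2}) and Lemma 1.1 for $V$, the form $dh$ can be written with coefficients in $\mathfrak b_{j-a}$. One of them is non-zero, and its degree is less than $\deg h$. The lemma follows by induction on the degree. Q.E.D.
\medskip

Since $\lambda>na$, the lemma shows that $\mu<\lambda$. In particular $\nu$ is not $\iota$-invariant. So $v$ splits in $V$, and $v=\ord_E$. Moreover, $v(p)=\mu$, $v(q)=\mu-\rho$ and $v(g)=2\rho$.

\subsection{The difference between the two sheets}

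The elements $\bar p=pu^{-\mu}$, $\bar q=qu^{\rho-\mu}$, $\bar g=gu^{-2\rho}$ of $\mathcal R$ are non-zero on $T_0$, and
\begin{equation}\label{congr}
\bar p^2-\bar g\bar q^2\in u^{\lambda-\mu}\mathcal R.
\end{equation}

\st{Lemma 3.3} {\it The rational function $\bar p^{2a}/\bar g^{\lambda-\mu}$ is regular on the normalization of $T_0$.}

\st{Proof} It is enough to work over the generic point $\eta$ of a component of $\{u=\bar g=0\}$. This point has codimension 2 in $T$, so $\eta\notin\Lambda$. Its image in $C$ lies in $U\cap\{g=0\}$ and in the centre of $v$.

The branch divisor is smooth, so near this image there is a vector field $\partial$ with $\partial g=1$. The field $y\partial$ is regular on the cover, so (\ref{diff2}) gives $v(\partial h)\ge v(h)-a-\rho$. Therefore $\xi=u^{a+2\rho}\partial$ is a derivation of the normal two-dimensional ring $\OO_{T,\eta}$, and
$$
\xi u=0,\qquad\xi\bar g=u^a.
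$$

Consider the normalized blow up of the parameter ideal $J=(u^a,\bar g)$ of this ring. The function $\zeta=\bar g/u^a$ maps each exceptional curve $\Gamma$ onto $\PP^1$. Let $B$ be the completed local ring of the normalized blow up at a point of $\Gamma$ where $\zeta=0$. It is normal.

The derivation $\xi$ preserves $\OO_{T,\eta}[\zeta]$, because $\xi\zeta=1$. In characteristic zero derivations extend to the normalization [Se], so $\xi$ acts on $B$. Since $\xi\zeta=1$, Zariski's lemma [Za, Lemma 4] gives $B=B_0[[\zeta]]$, where $B_0=\ker\xi$. The ring $B_0$ is normal and one-dimensional, so it is a discrete valuation ring. It contains $u$, and $\ord_\Gamma$ is the order with respect to its uniformizer.

Take leading coefficients with respect to this uniformizer. They are power series in $\zeta$. That of $\bar p^2$ has even order in $\zeta$, and that of $\bar g\bar q^2=u^a\zeta\bar q^2$ has odd order. So they cannot cancel, and (\ref{congr}) gives
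$$
\ord_\Gamma\bar p^{2a}\ge(\lambda-\mu)\ord_\Gamma u^a=(\lambda-\mu)\ord_\Gamma J.
$$
This holds for every $\Gamma$, so $\bar p^{2a}$ is integral over the ideal $J^{\lambda-\mu}$. Reducing an equation of integral dependence modulo $u$, we obtain the lemma. Q.E.D.

\subsection{Proof of Theorem 2}

The ring of $T_0$ is bigraded by the degree and the value of $v$. By Lemma 3.2, a non-zero element of bidegree $(i,j)$ satisfies $j\le ai$. The same is true in the normalization, because a homogeneous equation of integral dependence has a non-zero coefficient whose bidegree is a positive multiple of $(i,j)$. For the function of Lemma 3.3 this inequality reads
$$
2a\mu-2\rho(\lambda-\mu)\le a\bigl(2an-2l(\lambda-\mu)\bigr),
$$
that is,
$$
a\mu+(la-\rho)(\lambda-\mu)\le a^2n.
$$
Since $la-\rho\ge a$ and $\lambda>\mu$, we get $\lambda\le an$. This contradicts the Noether--Fano inequality. Q.E.D. for Theorem 2 and Theorem 1 (i).

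\section{Quartic branch divisors}

\subsection{Reduction to an inequality}

Assume that all $l_i=2$ and that (ii) or (iii) of Theorem 1 holds. Let $X$ and $d$ be as in Sec.~2.2, and set $g=g_m$. In case (ii) we have $d\ge4$. In case (iii) we have $d\ge3$, since $\sum(d_i-1)=M-2>k$ if $m=1$.

Suppose that $\nu$ is a maximal singularity, and use the notation introduced before Lemma 3.1. Let $b$ be the codimension of its centre.

\st{Lemma 4.1} {\it We have $b\ge M-k-m+1$.}

\st{Proof} The system $\Sigma$ has multiplicity greater than $n$ along the centre. The substitution $y_i=\tilde y_i^2$ defines a finite cover of $V$ by a complete intersection $\widetilde V\subset\PP^{M+k+m}$ of codimension $k+m$. For both $V$ and $\widetilde V$, smoothness means that at each point the $df_i$, together with the $dg_j$ for which $g_j=0$, are independent. So $\widetilde V$ is smooth.

On a smooth complete intersection of codimension $k+m$ in a projective space, a divisor in $|nH|$ has multiplicity at most $n$ along every subvariety of dimension at least $k+m$ [Su, Proposition 2.1]. Multiplicities do not decrease under pull back. So the centre has dimension at most $k+m-1$. Q.E.D.

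\st{Proposition 4.1} {\it If $b\ge11$, then}
$$
a+1-\frac{\nu(\Sigma)}{n}\ge\Bigl(\frac1{14}+\frac{d-3}{6d}\Bigr)(b-2).
$$

This completes the proof of Theorem 1. Indeed, the left-hand side is less than 1 by the Noether--Fano inequality. In case (ii) we have $b\ge11$, and the right-hand side is at least $171/168$. In case (iii) we have $b\ge16$, and it is at least 1. It remains to prove the proposition.

\subsection{A line through the generic point}

Choose a uniformizer $z_1\in\C(X)$ of $v$, and units $z_2,\dots,z_M$ whose residues are algebraically independent. Adjoin a new variable $z_0$, and extend $v$ so that $z_0$ is a unit with transcendental residue. Let $\K$ be the algebraic closure of $\C(X)(z_0)$, let $\val$ be an extension of this valuation to $\K$, and let $\OO$ be its ring. The logarithmic derivations $D_i=z_i\,\partial/\partial z_i$, $0\le i\le M$, extend to $\K$. They act termwise on Puiseux expansions in $z_1$, so
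$$
\val(D_ih)\ge\val(h)\quad\mbox{for all }h\in\K.
$$
We may assume that $v(x_0)=0$. The generic point of $X$, normalized by $x_0=1$, is a point $P\in U(\OO)$. We have $D_0P=0$, and $D_1P,\dots,D_MP$ give a basis of $T_PX$.

Consider the lines in $\PP^{M+k}$ through the image of $P$ on which all the $f_i$ vanish and $g_1,\dots,g_{m-1}$ are squares. They lift to $X$. Their directions are given by
$$
\sum d_i+2(m-1)=M+k-2
$$
equations in $\PP^{M+k-1}$, see [P3, Sec.~2.2]. So the set of these directions contains a projective curve $\mathcal C\subset\PP(T_PX)$.

In the basis $D_iP$, the reduction of $\mathcal C$ is a curve over the residue field. Choose linear forms $L_1,L_2$ with complex coefficients that have no common zero on this reduction. Then choose a point $(\gamma_1:\dots:\gamma_M)$ of $\mathcal C$ where $L_1/L_2=z_0$. We get
\begin{equation}\label{direction}
\val L_1=\val L_2=\min_i\val\gamma_i,\qquad L_2D_0L_1-L_1D_0L_2=L_1L_2.
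\end{equation}

Parametrize the corresponding line by $x=s_0x(P)+s_1x'$, where $x'$ has coordinates in $\OO$ and the reductions of $x(P)$ and $x'$ are independent. This gives a $\C^*$-equivariant morphism
$$
\ell\colon\mathbb A^2_{\OO}\setminus\{0\}\to U,\qquad\ell(1,0)=P.
$$
We put $s_0=1$ and $s_1=s$, and write $h(s)$ for the restriction of a function $h$ to $\ell$. Add a general complex multiple of $x(P)$ to $x'$. Then $g(s)$ has degree 4 and all its roots lie in $\OO$.

For a rational $\tau\ge0$ and $\zeta\in\OO$, the {\it disc} $\DD=\{\val(s-\zeta)\ge\tau\}$ of {\it depth} $\tau$ defines a valuation of $\K(s)$ by
$$
\val_\DD\sum c_j(s-\zeta)^j=\min_j(\val c_j+j\tau).
$$
For $\zeta=0$ we write $\DD_\tau$ and $\val_\tau$.

Let the $D_i$ act on the coefficients of $\ell$. We obtain vector fields $D_i\ell$ along $\ell$, defined over $\OO$. We also have $\ell'=\partial\ell/\partial s$ and the Euler field $\epsilon$. Consider the determinants
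\begin{equation}\label{Omega}
\Omega(s)=\omega(\epsilon,\ell',D_{i_2}\ell,\dots,D_{i_M}\ell).
\end{equation}
Here $\epsilon$ can be replaced by $\partial\ell/\partial s_0$, and $\omega$ has weight 3. So $\Omega$ is a polynomial of degree at most $3-2=1$.

\st{Lemma 4.2} {\it There are a number $t\ge0$ and a determinant {\rm(\ref{Omega})} with the following properties.

{\rm (i)} For every non-zero homogeneous $h\in R$, the roots of $h(s)$ have value at most $t$. In particular, $\val_th(s)=v(h)$.

{\rm (ii)} $\Omega=\Omega_1\cdot(s-s_*)$, where $\val\Omega_1=A(v)-2t$ and $\val s_*>t$.}

\st{Proof} Write $z_1,\dots,z_M$ as ratios of homogeneous elements of $R$. Let $t$ be the greatest among 0 and the values of the roots of these elements on $\ell$. Let $\mathcal P$ be the ring of power series $\sum c_js^j$ with $\val c_j+jt\ge0$ for all $j$. After rescaling $s$ it becomes $\OO[[s]]$, so its elements have reductions, which are power series over the residue field.

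By the choice of $t$, we have $z_j(s)/z_j\in1+s\K[[s]]$ and $z_j(s)/z_j\in\mathcal P$. For $h\in\C(X)^*$, Taylor's formula reads
$$
h(s)=\sum_{j_1,\dots,j_M\ge0}\Bigl[\binom{D_1}{j_1}\cdots\binom{D_M}{j_M}h\Bigr]\prod_i\Bigl(\frac{z_i(s)}{z_i}-1\Bigr)^{j_i}.
$$
It shows that $h(s)/h$ is a unit of $\mathcal P$. So is $x_0(s)$, and (i) follows.

Some $h(s)/h$ has a non-constant reduction. For $t>0$, take an element with a root of value $t$ and divide it by a power of $x_0$. For $t=0$, take a suitable $x_i/x_0$. By Taylor's formula again, some $z_j(s)/z_j$ has a non-constant reduction.

The matrix $(D_iz_j(s)/z_j(s))_{1\le i,j\le M}$ is the identity at $s=0$, so it is invertible over $\mathcal P$. This has two consequences. First, $\omega(\epsilon,D_1\ell,\dots,D_M\ell)$ is a unit of $\mathcal P$ times a constant of value $A(v)$. Second, write $\ell'\equiv\sum_{i=1}^M\gamma_i(s)D_i\ell$ modulo $\epsilon$, and take $\varpi\in\K$ of value $t$. Then all the $\varpi\gamma_i(s)$ lie in $\mathcal P$, and one of them has a non-zero reduction. There are two cases.

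Suppose that $\val\gamma_i(0)>-t$ for all $i$. Choose $i$ such that $\varpi\gamma_i(s)$ has a non-zero reduction, and use in (\ref{Omega}) all of $D_1,\dots,D_M$ except $D_i$. Then $\val_t\Omega=A(v)-t<\val\Omega(0)$. As $\Omega$ has degree at most 1, this is (ii).

Otherwise $\min\val\gamma_i(0)=-t$. By (\ref{direction}), some minor $\gamma_iD_0\gamma_j-\gamma_jD_0\gamma_i$ has value $-2t$ at $s=0$. Use in (\ref{Omega}) the derivation $D_0$ and all of $D_1,\dots,D_M$ except $D_i,D_j$. Since $D_0\ell$ vanishes at $s=0$, we get $\Omega(0)=0$ and $\val\Omega'(0)=A(v)-2t$. This is (ii) with $s_*=0$. Q.E.D.
\medskip

Set $\alpha=A(v)-2t=\val_0\Omega$. Let $w$ be the valuation $h\mapsto\val_0h(s)$ of $X$. The derivations $\partial/\partial s$ and $D_i$ do not decrease $\val_0$, so any logarithmic form takes values with $\val_0\ge0$ on them. Hence $A(w)\le\val_0\Omega=\alpha$.

By Proposition 2.2, one of $\varphi_1,\varphi_2$, which we call $\varphi$, satisfies $\val_0N\varphi(s)\le2n\cdot\frac{d+1}{2d}\alpha$. The polynomial $N\varphi(s)$ has degree at most $2n$. So Lemma 4.2 (i) gives
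\begin{equation}\label{sum}
\frac{\lambda+\mu}{2n}\le\frac{d+1}{2d}\,\alpha+t.
\end{equation}
Here $\lambda=\nu(\Sigma)$. We still have to bound $\lambda-\mu$ and $\rho$.

\subsection{Smoothness of the branch divisor}

Let $\kappa=\val_0g(s)\ge0$. Let $\zeta_1,\dots,\zeta_4$ be the roots of $g(s)$, with values $0\le\tau_1\le\dots\le\tau_4\le t$. Then
\begin{equation}\label{rho}
2\rho=\kappa+\tau_1+\tau_2+\tau_3+\tau_4.
\end{equation}
Set
$$
\theta=\max\bigl(\kappa,\ (b-2)\min(1,\tau_2)\bigr).
$$

\st{Lemma 4.3} {\it We have $\alpha\ge b-2$. Moreover, let $\DD\subset\DD_{\tau_2}$ be a disc that either contains at least three roots of $g(s)$, or contains two roots and does not contain $s_*$. Then}
\begin{equation}\label{crit}
\val_\DD g(s)+\theta\le\val_\DD\Omega.
\end{equation}

\noindent{\bf Proof.} The form $dg$ vanishes nowhere on $U$, by smoothness of the branch divisor and Euler's formula. So there is a vector field $\partial$ along $\ell$, defined over $\OO[s]$, with $dg(\partial)=1$. Let $\vartheta_0,\dots,\vartheta_M\in\OO[s]$ be obtained by replacing the successive arguments in (\ref{Omega}) by $\partial$. Cramer's rule gives
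\begin{equation}\label{cramer}
\Omega=4\vartheta_0\,g(s)+\vartheta_1\,g'(s)+\sum_{j=2}^M\vartheta_j\,D_{i_j}g(s).
\end{equation}
We estimate the $\vartheta_j$ in two ways.

Modulo the ideal $I=\{\val\ge\kappa\}\subset\OO$, all the arguments in (\ref{Omega}) lie in the kernel of $dg$. So, up to sign, $\vartheta_j$ is the value on $M$ of them of the form $\omega/dg$, which has weight $3-4=-1$. Thus $\vartheta_j$ modulo $I$ comes from a homogeneous regular function of negative degree on $\mathbb A^2_{\OO/I}\setminus\{0\}$. Such a function is zero. Hence $\val_0\vartheta_j\ge\kappa$.

Next, take local coordinates $u_1,\dots,u_M$ on $X$ at the generic point of the centre of $v$, such that $u_1,\dots,u_b$ vanish on the centre. Let $\mathfrak n\subset\OO[[s]]$ be the ideal generated by $s$ and the elements of value at least 1. For $j\le b$ we have $u_j(s)\in\mathfrak n$, and so $D_iu_j(s)\in\mathfrak n$. Also $\epsilon u_j=0$. So in $b$ rows of our determinants all entries lie in $\mathfrak n$, except those in the columns $\ell'$ and $\partial$. Therefore $\Omega\in\mathfrak n^{b-1}$ and $\vartheta_j\in\mathfrak n^{b-2}$. The first inclusion gives $\alpha\ge b-2$. The second, with the previous paragraph, gives $\val_\DD\vartheta_j\ge\theta$.

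Let $\zeta\in\DD$. The polynomial $D_ig(s)+(D_i\zeta)g'(s)$ is obtained by applying $D_i$ to the coefficients of $g(s)$ in powers of $s-\zeta$. So its $\val_\DD$ is at least that of $g(s)$. Now (\ref{cramer}) gives a polynomial $\vartheta$ with
$$
\val_\DD(\Omega-\vartheta g'(s))\ge\val_\DD g(s)+\theta.
$$
If (\ref{crit}) fails, then $\Omega$ and $\vartheta g'(s)$ have the same leading part on $\DD$, and hence the same number of zeros in $\DD$. But the residue characteristic is zero, so $g'(s)$ has exactly one zero fewer than $g(s)$ in $\DD$. By our assumption on $\DD$, this is more than $\Omega$ has. Q.E.D.
\medskip

Applying the lemma to $\DD_{\tau_2}$, we get
\begin{equation}\label{beta}
\beta:=\alpha-\kappa-\theta-\tau_1-2\tau_2\ge0.
\end{equation}

\subsection{The two sheets over the line}

\st{Lemma 4.4} {\it We have}
$$
\frac{\lambda-\mu}{2n}\le t-\tau_4+\frac{13}{50}\,\beta.
$$

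\noindent{\bf Proof.} We may assume that $\lambda>\mu$, so that $v(p)=\mu$.

The discs form a tree, in which the distance between nested discs is the difference of their depths. The {\it directions} at a disc are its residue classes and its complement in $\PP^1(\K)$. For a rational function, $\val_\DD$ is piecewise linear along any path. Its slope in a given direction is the number of zeros minus the number of poles in that direction. Consider
$$
\psi(\DD)=\frac1{2n}\val_\DD\frac{N\varphi(s)}{p(s)^2},\qquad\mbox{so that}\qquad\psi(\DD_t)=\frac{\lambda-\mu}{2n}.
$$
The fraction has at most $2n$ zeros and at most $2n$ poles. We use three properties of $\psi$.

(a) All its slopes lie in $[-1,1]$.

(b) Along a path its slope decreases by at most 1 in total. So if $\psi\le0$ at both ends, then $\psi\le\delta'\delta''/(\delta'+\delta'')$ at the point at distances $\delta',\delta''$ from the ends.

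(c) If some direction at $\DD$ contains an odd number of roots of $g(s)$, then $\psi(\DD)\le0$. Indeed, otherwise $gq^2/p^2=1-N\varphi/p^2$ has reduction 1 on $\DD$, and so has as many zeros as poles in every direction.

By (a), it is enough to show that $\psi(\DD_{\tau_4})\le13\beta/50$. Assume that $\psi(\DD_{\tau_4})>0$. By (c), the residue class of $\zeta_4$ in $\DD_{\tau_4}$ contains four or two roots. It does not contain $s_*$, and $\val_\DD\Omega=\alpha+\tau_4$ for every disc $\DD$ inside it. In particular, the roots in this class are distinct by (\ref{crit}).

\medskip
{\bf The case of four roots.} Here $\tau_1=\tau_4$. Let $e_0$ be the distance from $\DD_{\tau_4}$ to the smallest disc containing all the roots. By (\ref{crit}), $4e_0\le\beta$. If $\psi\le0$ at that disc, we are done by (a).

Otherwise the roots form two pairs in different residue classes of that disc. Let the smallest discs containing these pairs be at further distances $e_1,e_2$. At these discs $\psi\le0$ by (c), and (\ref{crit}) gives $4e_0+2e_i\le\beta$. By (a) and (b),
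$$
\psi(\DD_{\tau_4})\le e_0+\frac{e_1+e_2}{4}\le\frac\beta4.
$$

{\bf The case of two roots.} We may assume that they are $\zeta_3,\zeta_4$. Let $\DD''$ be the smallest disc containing them, and $\delta''$ its distance from $\DD_{\tau_4}$. Then $\val_{\DD''}g(s)=\kappa+\tau_1+\tau_2+2\tau_4+2\delta''$, and (\ref{crit}) gives
$$
\delta''\le\tfrac12\bigl(\beta-(\tau_4-\tau_2)\bigr).
$$
If $\tau_1<\tau_2$, set $\DD'=\DD_{\tau_2}$. If $\tau_1=\tau_2$, let $\DD'$ be the smallest disc containing $\zeta_1,\zeta_2$. Let $e_0$ be the distance from $\DD'$ to $\DD_{\tau_2}$. If $e_0>0$, then $s_*\notin\DD'$ and (\ref{crit}) gives $2e_0\le\beta$. So the distance from $\DD'$ to $\DD_{\tau_4}$ is
$$
\delta'\le(\tau_4-\tau_2)+\tfrac12\beta.
$$
The path from $\DD'$ to $\DD''$ passes through $\DD_{\tau_4}$, and $\psi\le0$ at its ends by (c). By (b) and the inequality $(2\delta'-3\delta'')^2\ge0$,
$$
\psi(\DD_{\tau_4})\le\frac{\delta'\delta''}{\delta'+\delta''}\le\frac{4\delta'+9\delta''}{25}\le\frac{13}{50}\,\beta.
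$$
Q.E.D.

\subsection{Proof of Proposition 4.1}

By (\ref{hurwitz}) we have $a+1=\alpha+2t-\rho$. By (\ref{rho}) we have $\rho-\tau_4\le(\kappa+\tau_1+\tau_2)/2$. Adding (\ref{sum}) and the inequality of Lemma 4.4, we get
$$
a+1-\frac\lambda n\ge\frac{d-3}{6d}\,\alpha+\Xi,\qquad\mbox{where}\quad\Xi=\frac\alpha3-\frac{\kappa+\tau_1+\tau_2}2-\frac{13}{50}\,\beta.
$$
Substitute $\alpha$ from (\ref{beta}) and use $\theta\ge\kappa$:
$$
\Xi=\frac{11}{150}\,\beta+\frac{2\theta-\kappa}6+\frac{\tau_2-\tau_1}6\ge\frac\beta{14}+\frac\theta6.
$$
If $\tau_2\ge1$, then $\theta\ge b-2$, and so $\Xi\ge(b-2)/6$. If $\tau_2<1$, then $\theta\ge9\tau_2$, because $b\ge11$. In that case
$$
\alpha\le\beta+2\theta+3\tau_2\le\beta+\tfrac73\theta,
$$
and so $\Xi\ge\alpha/14$. Since $\alpha\ge b-2$, Proposition 4.1 follows in both cases. Q.E.D. for Theorem 1.

{\small
\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

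[A] Ambro F., On minimal log discrepancies, Math. Res. Lett. {\bf 6} (1999), 573--580.

[BS] Bhatt B. and Singh A.K., The $F$-pure threshold of a Calabi--Yau hypersurface, Math. Ann. {\bf 362} (2015), 551--567.

[BCHM] Birkar C., Cascini P., Hacon C.D. and McKernan J., Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

[BLX] Blum H., Liu Y. and Xu C., Openness of K-semistability for Fano varieties, Duke Math. J. {\bf 171} (2022), 2753--2797.

[Ch] Cheltsov I., Double cubics and double quartics, Math. Z. {\bf 253} (2006), 75--86.

[dF] de Fernex T., Birationally rigid hypersurfaces, Invent. Math. {\bf 192} (2013), 533--566; erratum, {\bf 203} (2016), 675--680.

[dFEM] de Fernex T., Ein L. and Musta\c t\u a M., Bounds for log canonical thresholds with applications to birational rigidity, Math. Res. Lett. {\bf 10} (2003), 219--236.

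[G] Grothendieck A., Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2), North-Holland, 1968.

[H] Hwang J.-M., Log canonical thresholds of divisors on Fano manifolds of Picard number 1, Compos. Math. {\bf 143} (2007), 89--94.

[I] Iskovskikh V.A., Birational automorphisms of three-dimensional algebraic varieties, J. Soviet Math. {\bf 13} (1980), 815--868.

[IM] Iskovskikh V.A. and Manin Yu.I., Three-dimensional quartics and counterexamples to the L\"uroth problem, Mat. Sb. {\bf 86} (1971), 140--166.

[KM] Koll\'ar J. and Mori S., Birational Geometry of Algebraic Varieties, Cambridge University Press, 1998.

[P1] Pukhlikov A.V., Birational automorphisms of a double space and a double quadric, Math. USSR Izv. {\bf 32} (1989), 233--243.

[P2] Pukhlikov A.V., Birationally rigid Fano double hypersurfaces, Mat. Sb. {\bf 191} (2000), no. 6, 101--126.

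[P3] Pukhlikov A.V., Birationally rigid iterated Fano double covers, arXiv:math/0310268.

[Se] Seidenberg A., Derivations and integral closure, Pacific J. Math. {\bf 16} (1966), 167--173.

[Su] Suzuki F., Birational rigidity of complete intersections, Math. Z. {\bf 285} (2017), 479--492.

[Za] Zariski O., Studies in equisingularity I, Amer. J. Math. {\bf 87} (1965), 507--536.

[Z1] Zhuang Z., Birational superrigidity and K-stability of Fano complete intersections of index one, Duke Math. J. {\bf 169} (2020); arXiv:1802.08389.

[Z2] Zhuang Z., Birational superrigidity is not a locally closed property, Selecta Math. {\bf 26} (2020); arXiv:1901.00078.
}

\end{document}
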